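\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\RE}{Re}

\title[Contractive realization in two variables]{Contractive realization in two variables: a geometry-free bound for intersections of spectral sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that $k$ planar sets, each a compact convex set or a disc on the Riemann sphere, are spectral sets for $k$ linear combinations of two commuting operators. We prove that the region of $\C^2$ which they cut out is a complete $K$-spectral set, with $K$ depending only on $k$. No smoothness, transversality or nondegeneracy is assumed. This is the two-variable form of a theorem of Badea, Beckermann and Crouzeix. It yields contractive realizations under a hypothesis on the supremum norm, and a uniform theorem on extension to the Agler algebra of the polydisc.
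\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Agler \cite{Agler}, a matrix function $G$ on the polydisc $\D^k$ has a contractive realization
\begin{equation}\label{real}
G(\lambda)=D+CZ(I-AZ)^{-1}B,\qquad Z=\lambda_1I\oplus\dots\oplus\lambda_kI,
\end{equation}
exactly when its \emph{Agler norm}, the supremum of $\|G(S)\|$ over commuting $k$-tuples $S$ of strict contractions, is at most one. Similar theorems hold on many domains defined by inequalities $|\gamma_j(z)|<1$, the norm now being taken over operators which satisfy the same inequalities \cite{AT,GKVW,MP}. To apply them one has to estimate this norm, and so one wants to know when the supremum norm controls it.

In one variable there is a very satisfactory answer. Badea, Beckermann and Crouzeix \cite{BBC} proved that if $k$ discs on the Riemann sphere are spectral sets for an operator, then their intersection is a complete $K$-spectral set with $K\le k+k(k-1)/\sqrt3$, however the discs are placed. Baran, Pikul, Woerdeman and Wojtylak \cite{BPWW} constructed finite dimensional contractive realizations on such intersections, and used this bound to pass from the Agler norm to the supremum norm. The optimal constant for two discs is now known to be $2$ \cite{PT}. More general sets and test functions are treated in \cite{DEY}, under transversality assumptions and with constants that depend on the geometry.

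In three variables no such bound can hold, since a recent preprint \cite{Three} shows that von Neumann's inequality on the tridisc fails with every constant. In two variables And\^o's theorem \cite{Ando} handles two linear constraints, and Crouzeix and Kressner \cite{CK} treat pairs of the form $(A\otimes I,I\otimes B)$. A third constraint already produces three commuting contractions, to which neither result applies. The extension theorems of Henkin and Polyakov \cite{HP} and of Adachi, Andersson and Cho \cite{AAC} do not settle the matter either. They require transversality, and they bound the supremum norm of the extension rather than its Agler norm.

In this paper we prove the two-variable theorem. Let $\ell_1,\dots,\ell_k$ be linear functionals on $\C^2$, and let each of $X_1,\dots,X_k\subseteq\C$ be a compact convex set, a closed half-plane, or the complement of an open disc. We consider the intersection of cylinders
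\begin{equation}\label{Omega}
\Omega=\{z\in\C^2:\ \ell_j(z)\in X_j,\ j=1,\dots,k\}.
\end{equation}
Examples are convex polytopes, products of multi-holed discs, and a bidisc from which tubes around several complex lines have been removed. Our main result, Theorem~\ref{main}, says that if $T=(T_1,T_2)$ is a commuting pair and each $X_j$ is a spectral set for $\ell_j(T)$, then
\[
\|F(T)\|\le\Psi(k)\sup_{z\in\Omega}\|F(z)\|
\]
for all matrix functions $F$ holomorphic near $\Omega$. \emph{The constant $\Psi(k)$ depends on nothing but $k$.} Consequently, for discs, rational functions of supremum norm less than $1/\Psi(k)$ have finite dimensional contractive realizations (Theorem~\ref{realization}). On the corresponding open domains, every bounded holomorphic function extends to the Agler algebra of $\D^k$ (Theorem~\ref{extension}).

The proof is an induction which looks at three constraints at a time. We cover the domain by balls, each far from one of the three boundaries, and split $F$ accordingly by means of a weighted integral formula. This gives three functions on domains with only $k-1$ constraints, and an error for each ball on which the choice of the omitted boundary changes. Such errors occur at every scale and are not summable in operator norm. The key point is that the choice can be made so that the errors carry holomorphic factors, built from the reflections in the three boundaries, which form a bounded row and a bounded column.

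Section~\ref{s2} introduces the configurations used in the induction and proves a division lemma. Section~\ref{s3} contains an integral estimate which is uniform in the geometry. The main theorem is proved in Section~\ref{s4} and the realization theorems in Section~\ref{s5}. Section~\ref{s6} treats polytopes and the limits of the result.

We use the following notation. For a commuting pair $T$ of bounded Hilbert space operators, $\sigma(T)$ is the joint spectrum in its bicommutant, and $F(T)$ is given by the holomorphic functional calculus. Functions take values in matrices of arbitrary size unless they are visibly scalar, and $\|F\|_E=\sup_{z\in E}\|F(z)\|$. A closed set $X$ is a \emph{spectral set} for $S$ if $\sigma(S)\subseteq X$ and $\|f(S)\|\le\|f\|_X$ for all scalar rational $f$ bounded on $X$. In estimates, $C$ and $c$ denote positive absolute constants which may change from line to line.

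\section{Regular configurations}\label{s2}

A \emph{shallow domain} and an \emph{exterior domain} are, respectively, sets of the form
\[
D=\{n(s+it):s>\alpha(t)\},\qquad D=\{u:|u-a|>R\},
\]
where $|n|=1$, $R>0$, and $\alpha$ is a smooth convex function on $\mathbb R$ with $|\alpha'|\le10^{-3}$. We obtain $D^\eps$ on replacing $\alpha$ by $\alpha+\eps$, or $R$ by $R+\eps$.

A \emph{regular configuration} consists of $k\ge2$ pairwise linearly independent functionals $\ell_j$, and of domains $D_j$ of these two kinds. Put
\[
U=\bigcap_i\ell_i^{-1}(D_i),\qquad U_j=\bigcap_{i\ne j}\ell_i^{-1}(D_i),
\]
and define $U^\eps$ and $U_j^\eps$ in the same way from the $D_i^\eps$. Let $\gamma_j=\varphi_j\circ\ell_j$, where $\varphi_j$ is a Riemann map onto $\D$ if $D_j$ is shallow, and $\varphi_j(u)=R_j/(u-a_j)$ if it is exterior.

We call $T$ \emph{subordinate} to the configuration if $\sigma(T)\subset U$ and $\|\gamma_j(T)\|<1$ for all $j$. Von Neumann's inequality then shows that $\{|\varphi_j|\le r\}$ is a spectral set for $\ell_j(T)$, for some $r<1$. In particular, $T$ remains subordinate when the $D_j$ are replaced by $D_j^\eps$ with $\eps$ small.

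Let $K_k\in[1,\infty]$ be the least constant such that $\|F(T)\|\le K_k\|F\|_U$ for all regular configurations with at most $k$ members, all subordinate $T$, and all bounded holomorphic $F$ on $U$. For $k=2$ the map $(\gamma_1,\gamma_2)$ identifies $U$ with the bidisc, from which some coordinate axes may be removed. These are removable singularities, so And\^o's theorem gives $K_2=1$.

The first lemma is the operator algebra device used in \cite{MP,BPWW}.

\begin{lemma}\label{quotient}
Let $\mathcal A$ be a unital operator algebra of functions on a set. Let $Y$ be a finite subset whose points are separated by $\mathcal A$ and give continuous evaluations. There are Hilbert space idempotents $E_y$, $y\in Y$, with sum $I$ and pairwise products zero, such that for every matrix function $F$ on $Y$,
\[
\inf\{\|G\|_{\mathcal M_n(\mathcal A)}:G|_Y=F\}=\Big\|\sum_{y\in Y}F(y)\otimes E_y\Big\|.
\]
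\end{lemma}

\begin{proof}
The quotient of $\mathcal A$ by the ideal of functions vanishing on $Y$ is $\C^Y$. By \cite{BRS} it has a unital completely isometric representation. Take the images of the indicator functions of points.
\end{proof}

The next lemma is a version of the estimates of Crouzeix--Palencia \cite{CP} and Crouzeix--Greenbaum \cite{CG}. Its last step is the argument of Ransford and Schwenninger \cite{RS}.

\begin{lemma}\label{onevar}
Let $V\subseteq\C$ be an open convex set containing the closure of the numerical range of an operator $S$. Suppose that $\|R_i(S-a_i)^{-1}\|<1$ for $i=1,\dots,m$, and let $Y=\{u\in V:|u-a_i|>R_i\text{ for all }i\}$. Then $\|f(S)\|\le(2m+3)\|f\|_Y$ for all bounded holomorphic matrix functions $f$ on $Y$.
\end{lemma}

\begin{proof}
Let $\|f\|_Y\le1$. Exhaust $Y$ by relatively compact, piecewise smooth open sets $Y'\supset\sigma(S)$. Each is a convex polygon containing the numerical range, with discs of radii $R_i'$ slightly larger than $R_i$ removed. With $N$ the outer normal at $\sigma\in\partial Y'$, put
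\[
\mu(\sigma)=\frac1\pi\RE\big(N(\sigma-S)^{-1}\big),\qquad
g(u)=\frac1{2\pi i}\int_{\partial Y'}\frac{f(\sigma)^*\,d\sigma}{\sigma-u}.
\]
Cauchy's formula gives $\int\mu\,|d\sigma|=2I$ and $\int f\otimes\mu\,|d\sigma|=f(S)+g(S)^*$.

On the straight parts of the boundary, $\mu\ge0$. On the $i$-th circle we have $N(\sigma-S)^{-1}=Z(I-Z)^{-1}/R_i'$, where $Z=(\sigma-a_i)(S-a_i)^{-1}$ is a strict contraction. Hence $\mu\ge-1/(2\pi R_i')$ there. Thus $\mu$ becomes positive after adding a scalar measure of mass at most $m$, and
\[
\|f(S)+g(S)^*\|\le2m+2.
\]
Replacing $S$ by a point of $Y'$, we get $\|g\|_{Y'}\le2m+3$. By Montel's theorem there is a function $g$ on $Y$ satisfying both estimates.

Let $M$ be the best constant in the lemma for this $S$ and this matrix size. It is finite because $\sigma(S)\subset Y$. With $A=f(S)$ we have
\[
A^*AA^*=A^*\big(A+g(S)^*\big)A^*-(fgf)(S)^*.
\]
Therefore $M^3\le(2m+2)M^2+(2m+3)M$, that is, $M\le2m+3$.
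\end{proof}

We now adapt Vitushkin's localization operator, using extensions from complex lines.

\begin{lemma}\label{division}
Consider a regular configuration with $k\ge3$ members, in which $D_j$ is exterior. Every bounded holomorphic $F$ on $U$ can be written as $F=F'+\gamma_jF''$, where $F'$ is holomorphic on $U_j$, $F''$ is holomorphic on $U$, and
\[
\|F'\|_{U_j}+\|F''\|_U\le Ck\|F\|_U.
\]
\end{lemma}

\begin{proof}
Let $\|F\|_U\le1$. We first claim that for each $\sigma\in D_j$ there is a holomorphic $F_\sigma$ on $U_j$, with $\|F_\sigma\|_{U_j}\le2k+1$, which agrees with $F$ on the slice $U\cap\{\ell_j=\sigma\}$.

Apply Lemma~\ref{quotient} to $H^\infty(U_j^\eps)$ and a finite subset $Y$ of the slice lying in $U_j^\eps$. Put $S=\sum t(y)E_y$, where $t$ is an affine coordinate on the line $\{\ell_j=\sigma\}$. On this line each $\ell_i$, $i\ne j$, is an invertible affine function of $t$. For exterior $D_i$, the function $(R_i+\eps)/(\ell_i-a_i)$ is in the unit ball of $H^\infty(U_j^\eps)$. For shallow $D_i$, the same is true of the Cayley transform of any half-plane containing $D_i^\eps$, composed with $\ell_i$. These functions separate the points of $Y$, and their values at $S$ are contractions. So Lemma~\ref{onevar} applies to $S$ and the slice, and gives $\|\sum F(y)\otimes E_y\|\le2k+1$. Let $Y$ increase to a dense subset and let $\eps\to0$. The claim follows by Montel's theorem.

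The ball of radius $2k+1$ is compact and metrizable under locally uniform convergence on $U_j$. The pairs $(\sigma,F_\sigma)$ as in the claim, with $2R_j\le|\sigma-a_j|\le3R_j$, form a closed set. Hence $F_\sigma$ can be chosen as a Borel function of $\sigma$ on this annulus.

Take a smooth $0\le\chi\le1$ which equals $0$ for $|\sigma-a_j|\le2R_j$ and $1$ for $|\sigma-a_j|\ge3R_j$, with gradient at most $C/R_j$. Set
\[
u(z)=\frac1\pi\int\frac{\partial\chi}{\partial\bar\sigma}\,\frac{F_\sigma(z)}{\ell_j(z)-\sigma}\,dA(\sigma),\qquad z\in U_j.
\]
Then $\db u=F\,\db(\chi\circ\ell_j)$ and $\|u(z)\|\le Ck\min(1,|\gamma_j(z)|)$. The function $F'=(\chi\circ\ell_j)F-u$ is holomorphic on $U_j$, and $\|F-F'\|\le Ck|\gamma_j|$ pointwise on $U$.
\end{proof}

\section{An integral formula with uniform bounds}\label{s3}

We use Andersson's formalism \cite{An} for the weighted formulas of \cite{BA}. Fix any Hermitian norm on $\C^2$ and a point $z$. All forms are in the variable $\zeta$, and $\xi=\zeta-z$. Let $\iota$ be interior multiplication by $2\pi i\sum\xi_m\,\partial/\partial\zeta_m$, and let $\nabla=\iota-\db$. This is an antiderivation with $\nabla^2=0$. The Bochner--Martinelli formula reads
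\[
\nabla(\beta+\beta\wedge\db\beta)=1-[z],\qquad\beta=\frac{\partial|\xi|^2}{2\pi i|\xi|^2},
\]
where $[z]$ is the point mass at $z$. The integral of a form means the integral of its part of bidegree $(2,2)$. We write $\Phi_m$ for the part of $\Phi$ of total degree $m$, and measure forms at scale $\rho$ by
\[
|\Phi|_\rho=\sum_m\rho^m|\Phi_m|.
\]

Fix a regular configuration, $\eps>0$ and $z\in U^\eps$. Let $\chi$ be a smooth nondecreasing function, equal to $0$ on $(-\infty,\frac13]$ and to $1$ on $[\frac23,\infty)$. Put $\chi_j(\zeta)=\chi((s-\alpha_j(t))/\eps)$ if $D_j$ is shallow and $\ell_j(\zeta)=n_j(s+it)$. Put $\chi_j(\zeta)=\chi((|\ell_j(\zeta)-a_j|-R_j)/\eps)$ if $D_j$ is exterior. Define
\[
b_j=\frac{d\ell_j}{2\pi i\,\ell_j(\xi)},\qquad G_j=\chi_j-\db\chi_j\wedge b_j,\qquad G=G_1\wedge\dots\wedge G_k.
\]
The form $G$ is smooth, is supported in $U$, and satisfies $\nabla G=0$ and $G_0(z)=1$. It is holomorphic in $z\in U^\eps$, and its coefficients are bounded, locally uniformly in $z$.

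The following estimate is in the spirit of Henkin's bounds for $\db$ on Weil polyhedra \cite{He}. What matters here is that it does not depend on the configuration.

\begin{lemma}\label{kernel}
Let $\Phi$ be a smooth matrix-valued form on $U$, with components of bidegrees $(0,0)$, $(1,1)$, $(2,2)$ and with coefficients $O(|\zeta|^{-5})$ at infinity. Suppose that the set where $\nabla\Phi\ne0$ is covered by countably many balls $Q$, of radii $\rho_Q$. Then
\[
\Big\|\int\Phi\wedge G-\Phi_0(z)\Big\|\le Ck^2\sum_Q\sup_{Q\cap U}|\nabla\Phi|_{\rho_Q}.
\]
\end{lemma}

\begin{proof}
We construct a current $\Theta=\Theta_{1,0}+\Theta_{2,1}$, supported in $U$, with $\nabla\Theta=G-[z]$. In every ball of radius $\rho$ its two parts will have masses at most $Ck\rho^3$ and $Ck^2\rho$. This suffices. Indeed, for $\Phi$ of bounded support, Stokes' theorem gives
\[
\int\Phi\wedge G-\Phi_0(z)=-\int\nabla\Phi\wedge\Theta,
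\]
and cutting off a general $\Phi$ at a large radius $\rho$ adds a term $O(\rho^{-3})$ to the right-hand side.

Rescale so that each $\ell_j$ has norm one; this does not change $b_j$. Put
\[
\lambda_j=\frac{|\ell_j(\xi)|^{-2}}{\sum_i|\ell_i(\xi)|^{-2}},\qquad b=\sum_j\lambda_jb_j,\qquad B=b+\beta\wedge\db b.
\]
The $\lambda_j$ are smooth away from $z$, because at most one $\ell_i(\xi)$ vanishes there.

We have $\iota b=\iota\beta=1$. So the $(2,1)$-form $\db\beta\wedge(b-\beta)$ is annihilated by $\iota$, and is therefore zero. It follows that
\[
B=\beta+\beta\wedge\db\beta+\nabla(\beta\wedge b)
\]
away from $z$. We shall see that $B$ has locally finite mass. The identity then holds across $z$, since the coefficients on both sides are homogeneous of degree $-1$ or $-3$ in $\xi$. Thus $\nabla B=1-[z]$, and we take $\Theta=G\wedge B$.

Since $|b|\le C\sum_j|\ell_j(\xi)|^{-1}$, the bound for $\Theta_{1,0}=G_0b$ is clear. It remains to estimate $\beta\wedge\db b$ and the forms $\lambda_j\,\db\chi_l\wedge b_l\wedge b_j$, $j\ne l$.

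With $\tau_{ij}=\ell_i(\xi)/\ell_j(\xi)$, direct differentiation gives
\[
\db b=\sum_j[\ell_j(\xi)=0]+\frac1{2\pi i}\sum_{i<j}\lambda_i\lambda_j\frac{d\tau_{ij}\wedge d\bar\tau_{ij}}{|\tau_{ij}|^2},
\qquad \frac{\lambda_i\lambda_j}{|\tau_{ij}|^2}\le\frac1{(1+|\tau_{ij}|^2)^2}.
\]
Hence each term is an integral of currents of integration over lines through $z$, against a measure of total variation at most one. On such a line, the area integral of $|\xi|^{-1}$ over a disc of radius $\rho$ is at most $2\pi\rho$. This bounds the mass of $\beta\wedge\db b$ by $Ck^2\rho$.

For the remaining forms choose orthonormal coordinates $(a,y)$ with $a=\ell_l(\xi)$. Write $v=\ell_j(\xi)=\mu a+\vartheta y$, where $\vartheta>0$ and $|\mu|^2+\vartheta^2=1$. Then
\[
\lambda_j|b_l\wedge b_j|\le CJ,\qquad J=\frac{\vartheta|a|}{|v|(|a|^2+|v|^2)},\qquad\int_\C J\,dA(y)=\frac{\pi^2}\vartheta.
\]
By the coarea formula it is enough to bound the integral of $J$ over a level set of $\chi_l$ within the ball. On a level set, $a$ runs over a circle or a graph of slope at most $10^{-3}$. Such a curve has length at most $2\pi r$ in every disc of radius $r$.

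If $\vartheta\ge\frac12$, the integral is therefore at most $C\rho$. Otherwise $|\mu|\ge\frac12$. Let $y_0$ be the second coordinate of the centre of the ball, and put $r=|\mu a+\vartheta y_0|$. The part of the curve where $r\le2\vartheta\rho$ has length at most $C\vartheta\rho$, and contributes at most $C\rho$. On the rest, $|v|\ge r/2$, so $J\le2\vartheta/r^2$. A dyadic decomposition in $r$ bounds its contribution by $C\vartheta\rho^2/(\vartheta\rho)=C\rho$.
\end{proof}

\section{The Agler norm on intersections of cylinders}\label{s4}

Fix a regular configuration with $k\ge3$ members, and $\eps>0$. Multiplying the first three functionals and their domains by nonzero scalars, we arrange that
\begin{equation}\label{relation}
\ell_1+\ell_2+\ell_3=0.
\end{equation}
We use the norm $|\xi|^2=\sum_{j=1}^3|\ell_j(\xi)|^2$. Until the end of the proof of Proposition~\ref{step}, sums over $j$ run from $1$ to $3$, and $\{i,j,l\}=\{1,2,3\}$. Let $\omega_j=\gamma_j$ if $D_j$ is exterior and $\omega_j=1$ otherwise. Put $\omega=\omega_1\omega_2\omega_3$.

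\subsection{A covering and its affine functions}
Let $x_j(\zeta)$ be the signed distance from $\ell_j(\zeta)$ to $\partial D_j$, positive in $D_j$. The function
\[
\delta(\zeta)=\max\big(\eps,|x_1(\zeta)|,|x_2(\zeta)|,|x_3(\zeta)|\big)
\]
is $1$-Lipschitz. Whitney's construction covers $U$ by balls $Q$ of bounded overlap, with centres $q\in U$ and radii $10^{-4}\delta_Q$, where $\delta_Q=\delta(q)$. It also gives a subordinate partition of unity $(\phi_Q)$ on $U$, whose derivatives of order $m\le2$ are at most $C\delta_Q^{-m}$.

Intersecting balls are called \emph{neighbours}; each ball is its own neighbour. Neighbours satisfy $|q-q'|\le3\cdot10^{-4}\delta_Q$, and each ball has at most $C$ of them. We write $|\cdot|_Q$ for $|\cdot|_{\delta_Q}$, and put
\[
\Lambda_Q(z)=1+\frac{|z-q|}{\delta_Q},\qquad
\kappa_Q=\frac\eps{\delta_Q}+\sum_{D_j\text{ exterior}}\min\Big(\frac{\delta_Q}{R_j},\frac{R_j}{\delta_Q}\Big).
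\]

Choose a point $c_{j,Q}\in\partial D_j$ nearest to $\ell_j(q)$, and let $\nu_{j,Q}$ be the inner unit normal there. Thus $\ell_j(q)=c_{j,Q}+x_j(q)\nu_{j,Q}$. Define
\begin{equation}\label{dQ}
d_Q(z)=2\sum_j\bar\nu_{j,Q}\RE\big(\bar\nu_{j,Q}(\ell_j(z)-c_{j,Q})\big).
\end{equation}
The conjugate linear part of $d_Q$ is $\sum_j\overline{\ell_j(z)}$, which vanishes by \eqref{relation}. So $d_Q$ is a \emph{holomorphic} affine function. The next lemma says that these functions are small in a way that can be summed over all scales.

\begin{lemma}\label{sum}
There are functions $m_Q$ on $\C^2$, comparable for neighbouring balls, such that $\kappa_Q^{1/2}\le m_Q\le C$ and
\[
\frac{|d_Q|}{\delta_Q}\le C\min(\Lambda_Q,\,m_Q\Lambda_Q^2),\qquad\sum_Qm_Q\Lambda_Q^{-6}\le C.
\]
\end{lemma}

\begin{proof}
Fix $z$, and let $u_j\in\partial D_j$ be nearest to $\ell_j(z)$. If $D_j$ is shallow, write $u_j=n_j(\alpha_j(t_j)+it_j)$. Set
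\[
m_Q(z)=\kappa_Q^{1/2}+\min\Big(1,\frac{\delta(z)}{\delta_Q}\Big)
+\sum_{D_j\text{ shallow}}\int\min\Big(\frac{|t-t_j|}{\delta_Q},\frac{\delta_Q}{|t-t_j|}\Big)\alpha_j''(t)\,dt.
\]
We have $|\ell_j(z)-c_{j,Q}|\le\delta_Q\Lambda_Q$. This gives $|d_Q|\le6\delta_Q\Lambda_Q$ and $|u_j-c_{j,Q}|\le2\delta_Q\Lambda_Q$. Also $\delta(z)\le\delta_Q\Lambda_Q$, and hence $\delta(z)\le\delta_Qm_Q\Lambda_Q$.

The $j$-th real part in \eqref{dQ} has modulus at most $\delta(z)+\Delta_j$, where $\Delta_j$ is the distance from $u_j$ to the tangent line at $c_{j,Q}$. For a circle,
\[
\Delta_j=\frac{|u_j-c_{j,Q}|^2}{2R_j}\le\min\Big(2R_j,\frac{2\delta_Q^2\Lambda_Q^2}{R_j}\Big)\le2\delta_Q\kappa_Q\Lambda_Q^2.
\]
For a shallow domain, Taylor's formula gives
\[
\Delta_j\le\int_{|t-t_j|\le2\delta_Q\Lambda_Q}|t-t_j|\,\alpha_j''(t)\,dt\le4\delta_Qm_Q\Lambda_Q^2.
\]
This proves the estimate of $d_Q$.

For each $r=2^n\eps$, $n\ge0$, the sum of $\Lambda_Q^{-5}$ over the balls with $r\le\delta_Q<2r$ is at most $C$, by bounded overlap in $\mathbb R^4$. Using also $\Lambda_Q^{-1}\le\delta_Q/\delta(z)$, we are left with dyadic sums of $(\eps/r)^{1/2}$, and of $\min(r/s,s/r)$ or its square root for fixed $s$. These are bounded independently of $s$. Since $\int\alpha_j''\le1$, the proof is complete.
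\end{proof}

\subsection{Choosing the omitted boundary}
Let $n_j(q)$ be the constant $n_j$ if $D_j$ is shallow, and the direction of $\ell_j(q)-a_j$ if it is exterior. Then $|n_j(q)-\nu_{j,Q}|\le10^{-3}$, and
\[
\Xi(q)=\Big|\sum_jx_j(q)n_j(q)\Big|
\]
is $3$-Lipschitz on $U$. Call $Q$ \emph{active} if $\Xi(q)\ge\delta_Q/100$. Since $d_Q(q)=2\sum_jx_j(q)\bar\nu_{j,Q}$ and $d_Q$ is $6$-Lipschitz, we have
\begin{equation}\label{active}
|d_Q|\ge\delta_Q/100\quad\text{on every active ball }Q.
\end{equation}
Call the index $j$ \emph{small} at $Q$ if $D_j$ is exterior and $R_j<\delta_Q$.

\begin{lemma}\label{partition}
There is a smooth partition of unity $\psi_0,\psi_1,\psi_2,\psi_3$ on $U$ with the following properties. The function $\psi_0$ is supported in the balls with $\delta_Q<20\eps$. For $j\ge1$, we have $x_j>2\eps$ on the support of $\psi_j$, and $|\db\psi_j|_Q\le C$ on each $Q\cap U$. Moreover, every ball $Q$ satisfies one of the conditions
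\begin{enumerate}[\rm(a)]
\item all neighbours of $Q$ are active;
\item $|\omega|\,|\db\psi_j|_Q\le C\kappa_Q$ on $Q\cap U$, for $j=1,2,3$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take $\psi_j=\sum_Q\theta_{j,Q}\phi_Q$, where $(\theta_{0,Q},\dots,\theta_{3,Q})$ is a probability vector. Put $\theta_{0,Q}=1$ if $\delta_Q<20\eps$, and $\theta_{0,Q}=0$ otherwise. In the latter case $\delta_Q=\max_jx_j(q)$, and we shall ensure that
\begin{equation}\label{far}
\theta_{j,Q}>0\quad\Longrightarrow\quad x_j(q)\ge\delta_Q/2.
\end{equation}
This gives all the assertions except the last.

Call $Q$ \emph{flat} if $\kappa_Q\le\frac1{20}$, $\Xi(q)\le\delta_Q/20$, and $x_j(q)\le\delta_Q/20$ for every small $j$. Flat balls have $\delta_Q\ge20\eps$. For balls with $\delta_Q\ge20\eps$ there are three cases; all functions are evaluated at $q$.

If $Q$ is not flat, put $\theta_{j,Q}=1$ for one index with $x_j=\delta_Q$.

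If $Q$ is flat and $j$ is small, then $|x_i-x_l|\le\delta_Q/10$. So $x_i,x_l\ge0.9\,\delta_Q$, and neither $i$ nor $l$ is small. Give mass one to $\min(i,l)$.

If $Q$ is flat and no index is small, take $\theta_{j,Q}$ proportional to $(\RE(n_i\bar n_l)+\frac34)_+$. One of these three numbers is at least $\frac14$, since $|n_1+n_2+n_3|^2\ge0$. If $\theta_{j,Q}>0$, then
\[
x_j+\frac{\delta_Q}{20}\ge|x_in_i+x_ln_l|\ge\Big(x_i^2+x_l^2-\frac32x_ix_l\Big)^{1/2}\ge\frac{\sqrt7}4\max(x_i,x_l),
\]
and \eqref{far} follows.

We turn to the alternative. If $\Xi(q)\ge\delta_Q/40$, then (a) holds. If $\kappa_Q\ge\frac1{40}$, then (b) is trivial. If $x_j(q)\ge\delta_Q/40$ for a small $j$, then $|\omega|\le CR_j/\delta_Q\le C\kappa_Q$ on $Q\cap U$, and again (b) holds.

In the remaining case all neighbours $Q'$ of $Q$ are flat and have the same small indices. If there is a small index, their probability vectors coincide. Otherwise $|n_j(q')-n_j(q)|\le C\kappa_Q$ for all $j$, and so $|\theta_{j,Q'}-\theta_{j,Q}|\le C\kappa_Q$. Since $\db\psi_j=\sum_{Q'}(\theta_{j,Q'}-\theta_{j,Q})\db\phi_{Q'}$ on $Q\cap U$, we obtain (b).
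\end{proof}

\subsection{The weights}
We need a weight which inserts the factors $d_Q(z)$ into the integral formula, and weights which make it decay away from $Q$. The first is
\[
W=1+\nabla v,\qquad v=-\frac1{2\pi i}\sum_{Q\text{ active}}\phi_Q\frac{\partial d_Q}{d_Q}.
\]
Thus $W=w+W_2$, where $W_2=-\db v$ and
\[
w=\sum_{Q\text{ active}}\phi_Q(\zeta)\frac{d_Q(z)}{d_Q(\zeta)}+\sum_{Q\text{ not active}}\phi_Q(\zeta).
\]
By \eqref{active} and Lemma~\ref{sum}, for $\zeta\in Q\cap U$ we have
\begin{equation}\label{West}
|w|\le C\Lambda_Q,\qquad|W_2|_Q\le C,\qquad\text{and in case (a)}\quad|w|+|\db w|_Q\le Cm_Q\Lambda_Q^2.
\end{equation}
Here and below, $m_Q$ and $\Lambda_Q$ are evaluated at $z$.

Next, put $\pi_{j,Q}=1$ if $j$ is small at $Q$, and otherwise
\[
\pi_{j,Q}(z)=\frac{\delta_Q}{\ell_j(z)-c_{j,Q}+\delta_Q\nu_{j,Q}}.
\]
The pole is at distance $\delta_Q$ from $D_j$ and at most $2\delta_Q$ from $\ell_j(q)$. Hence, whenever $\ell_j(z)\in D_j$,
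\begin{equation}\label{piest}
\frac1{2\Lambda_Q}\le|\pi_{j,Q}(z)|\le1,\qquad
|\omega_j(z)\pi_{j,Q}(z)|\le C\Big(1+\frac{|\ell_j(z-q)|}{\delta_Q}\Big)^{-1}.
\end{equation}
For small $j$ the last bound comes from $\omega_j$, since $R_j<\delta_Q$ and $|\ell_j(q)-a_j|\le2\delta_Q$. Define
\[
p_j=\sum_Q\phi_Q(\zeta)\Big(\frac{\pi_{j,Q}(z)}{\pi_{j,Q}(\zeta)}\Big)^{20},\qquad v_j=(p_j-1)b_j,\qquad P_j=1+\nabla v_j=p_j-\db v_j.
\]
Summing a geometric progression gives
\begin{equation}\label{vj}
v_j=\sum_{Q:\ j\text{ not small}}\ \sum_{n=1}^{20}\pi_{j,Q}(z)^n\,\eta_{Q,n},\qquad
\eta_{Q,n}=\frac{\phi_Q(\zeta)\,\pi_{j,Q}(\zeta)^{1-n}}{2\pi i\,\delta_Q}\,d\ell_j.
\end{equation}
So $v_j$ is smooth, and $|v_j|_Q+|P_j|_Q\le C$ on $Q\cap U$. When $|\ell_j(z-q)|\ge\delta_Q$ we may also use $P_j=p_j-\db p_j\wedge b_j$ together with \eqref{piest}. In either case
\[
|\omega_j(z)|^{20}|P_j|_Q\le C\big(1+|\ell_j(z-q)|/\delta_Q\big)^{-20}.
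\]
By \eqref{relation}, any two of the three functionals control the norm. Therefore, if $\ell_i(z)\in D_i$ and $\ell_l(z)\in D_l$, then
\begin{equation}\label{decay}
|(\omega_i\omega_l\pi_{i,Q}\pi_{l,Q})(z)|\le C\Lambda_Q^{-1},\qquad
|(\omega_i\omega_l)(z)|^{20}\,|P_i\wedge P_l|_Q\le C\Lambda_Q^{-20}\ \text{ on }Q\cap U.
\end{equation}
The forms $W$ and $P_j$ are $\nabla$-closed, and their scalar parts equal $1$ at $\zeta=z$.

\subsection{The induction}

\begin{proposition}\label{step}
If $T$ is subordinate to the configuration and $F$ is bounded and holomorphic on $U$, then
\[
\|(\omega^{30}F)(T)\|\le Ck^2K_{k-1}\|F\|_U.
\]
\end{proposition}

\begin{proof}
Let $\|F\|_U\le1$. For each shallow $D_j$, $j\le3$, choose a boundary point $u_0$ with inner normal $\nu$, and multiply $F$ by $(1+t\bar\nu(\ell_j-u_0))^{-5}$, $t>0$. These factors are bounded by one on $U$, and tend to one locally uniformly as $t\to0$. So we may assume that $H=\omega^5F$ is $O(|\zeta|^{-5})$. Take $\eps$ so small that $T$ is subordinate to the domains $D_1^\eps,\dots,D_k^\eps$.

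\emph{The decomposition.} Put
\[
g_j=W^4\wedge P_i\wedge P_l,\qquad g=W^4\wedge P_1\wedge P_2\wedge P_3=g_j+\nabla(v_j\wedge g_j).
\]
By \eqref{West}, \eqref{decay} and $\delta_Q\ge\eps$, these forms have bounded coefficients, locally uniformly in $z$. The decay of $H$ therefore justifies the integrals below and the use of Stokes' theorem.

Lemma~\ref{kernel} gives $H(z)=\int Hg\wedge G$ for $z\in U^\eps$. Insert the partition of Lemma~\ref{partition}. On the support of $\psi_j$ we have $G_j=1$, so $G$ may be replaced there by the product $G^{(j)}$ of the other $k-1$ factors. Integration by parts yields
\begin{equation}\label{decomp}
H=E+\sum_j(A_j+B_j)\quad\text{on }U^\eps,
\end{equation}
where
\[
E=\int\psi_0Hg\wedge G,\qquad A_j=\int\psi_jHg_j\wedge G^{(j)},\qquad
B_j=\int H\,\db\psi_j\wedge v_j\wedge g_j\wedge G^{(j)}.
\]
Forms containing $\psi_j$ or $\db\psi_j$ as a factor extend smoothly by zero from $U$ to $U_j$. We may thus apply Lemma~\ref{kernel} to them, with the $j$-th constraint omitted.

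\emph{The term $A_j$.} The function $A_j$ is holomorphic on $U_j^\eps$. Since
\[
W^4=w^4+4w^3W_2+6w^2W_2^2,
\]
we have $\|H\|\,|\db\psi_j|_Q|W^4|_Q\le Cm_Q^2\Lambda_Q^6$ on $Q\cap U$. In case (a) this follows from \eqref{West}. In case (b) we use also $\|H\|\le|\omega|$ and $\kappa_Q\le m_Q^2$. Now $\nabla(\psi_jHg_j)=-H\db\psi_j\wedge g_j$. So Lemma~\ref{kernel}, \eqref{decay} and Lemma~\ref{sum} give
\[
\|(\omega_i\omega_l)^{20}A_j\|\le1+Ck^2\sum_Qm_Q^2\Lambda_Q^{-14}\le Ck^2\quad\text{on }U_j^\eps.
\]
Hence $\|(\omega^{25}A_j)(T)\|\le Ck^2K_{k-1}$.

\emph{The term $B_j$.} Write $B_j=\sum_QB_{j,Q}$ by inserting $\phi_Q$. The series converges locally uniformly on $U^\eps$. On $Q\cap U$ we express $W^4$ as a sum of at most $C$ terms $a(z)\widetilde W$, with $a$ independent of $\zeta$. In case (a) there is one term for each neighbour $Q'$, namely
\[
a(z)=\frac{d_{Q'}(z)}{\delta_Q},\qquad
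\widetilde W=\frac{\delta_Q\,\phi_{Q'}(\zeta)}{d_{Q'}(\zeta)}\,(w^3+4w^2W_2+6wW_2^2).
\]
In case (b) there is a single term, with $a=\kappa_Q^{1/2}$ and $\widetilde W=\kappa_Q^{-1/2}W^4$. The operator $\iota$ increases $|\cdot|_Q$ by a factor of at most $C\Lambda_Q$. So in both cases
\begin{equation}\label{split}
|a(z)|\le Cm_Q\Lambda_Q^2,\qquad
\|H\|\,|\db\psi_j|_Q\big(|\widetilde W|_Q+|\nabla\widetilde W|_Q\big)\le Cm_Q\Lambda_Q^5.
\end{equation}

Expand $v_j$ by \eqref{vj} as well. Then $(\omega_i\omega_l)^{25}B_{j,Q}$ becomes a sum of at most $C$ products $e\,\pi_{j,Q''}^n\,h$, where $Q''$ is a neighbour of $Q$ and
\begin{align*}
e&=a\,(\omega_i\omega_l\pi_{i,Q}\pi_{l,Q})^5,\\
h&=\frac{(\omega_i\omega_l)^{20}}{(\pi_{i,Q}\pi_{l,Q})^5}\int\phi_QH\,\db\psi_j\wedge\eta_{Q'',n}\wedge\widetilde W\wedge P_i\wedge P_l\wedge G^{(j)}.
\end{align*}
The scalar function $e$ is holomorphic on $\ell_i^{-1}(D_i)\cap\ell_l^{-1}(D_l)$, and $|e|\le Cm_Q\Lambda_Q^{-3}$ there. The function $h$ is holomorphic on $U_j^\eps$. To estimate it, note that $H$, $\db\psi_j$, $P_i$ and $P_l$ are $\nabla$-closed, while $|\nabla(\phi_Q\eta_{Q'',n})|_Q\le C\Lambda_Q$. Lemma~\ref{kernel}, together with \eqref{piest}, \eqref{decay} and \eqref{split}, gives
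\[
\|h\|\le Ck^2\,\Lambda_Q^{10}\cdot m_Q\Lambda_Q^6\cdot\Lambda_Q^{-20}=Ck^2m_Q\Lambda_Q^{-4}.
\]
Summing over all these products and all $Q$, we obtain from Lemma~\ref{sum} the pointwise bounds
\[
\sum|e|^2\le C,\qquad\sum\|h\|^2\le Ck^4.
\]

Any finite partial sum of $\sum e(T)\pi_{j,Q''}(T)^nh(T)$ is the product of a row, a diagonal matrix and a column. The row of the $e(T)$ has norm at most $C$, because $K_2=1$. The diagonal entries are contractions by von Neumann's inequality. The column of the $h(T)$ has norm at most $Ck^2K_{k-1}$. Hence $\|(\omega^{25}B_j)(T)\|\le Ck^2K_{k-1}$.

\emph{The term $E$.} Let $z$ lie in a fixed compact neighbourhood of $\sigma(T)$ in $U$, and let $\eps\to0$. In this paragraph the constants may depend on everything except $\eps$. If $\delta_Q<20\eps$, then $|z-q|\ge x_1(z)-20\eps$, so $\Lambda_Q^{-1}=O(\eps)$. By \eqref{West} and \eqref{decay}, $|g|_Q=O(\eps^{16})$. Thus the coefficients of $\psi_0g$ are $O(\eps^{12})$. Those of $G$ are $O(\eps^{-2})$, and $H$ is integrable. It follows that $E(T)\to0$.

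Multiply \eqref{decomp} by $\omega^{25}$, evaluate at $T$, and let $\eps\to0$.
\end{proof}

We return to the sets \eqref{Omega}. Let $\mathcal T_\Omega$ be the class of commuting pairs $T$ such that $X_j$ is a spectral set for $\ell_j(T)$, $j=1,\dots,k$. The class depends on the chosen description of $\Omega$, and $\sigma(T)\subseteq\Omega$ for its members. The corresponding Agler norm is
\[
\|F\|_{\mathcal T_\Omega}=\sup_{T\in\mathcal T_\Omega}\|F(T)\|.
\]

\begin{theorem}\label{main}
For each $k$ there is a constant $\Psi(k)\le(2k)^{Ck}$ with the following property. Let $\ell_1,\dots,\ell_k$ be arbitrary linear functionals on $\C^2$. Let each $X_j$ be a compact convex set, a closed half-plane or the complement of an open disc, and let $\Omega$ be given by \eqref{Omega}. Then
\[
\|F\|_\Omega\le\|F\|_{\mathcal T_\Omega}\le\Psi(k)\|F\|_\Omega
\]
for every matrix function $F$ holomorphic in a neighbourhood of $\Omega$.
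\end{theorem}

\begin{proof}
The first inequality is obtained from scalar pairs.

Consider first a regular configuration with $k\ge3$ members and a function with $\|F\|_U\le1$. Apply Lemma~\ref{division} thirty times for each exterior domain among $D_1,D_2,D_3$, each time to the preceding remainder. We get
\[
F=\sum_\nu M_\nu F_\nu+\omega^{30}F''.
\]
The sum has at most $90$ terms, each $M_\nu$ is a monomial in the $\gamma_j$, and each $F_\nu$ is holomorphic on some $U_j$. The functions $F_\nu$ and $F''$ are bounded by $(Ck)^{90}$. Proposition~\ref{step} now gives $K_k\le(Ck)^{92}K_{k-1}$. Since $K_2=1$, we conclude that $K_k\le(2k)^{Ck}$.

Now let $\Omega$ be general and fix $T\in\mathcal T_\Omega$. Add the two constraints $|z_m|\le\|T_m\|+1$, so that $\Omega$ becomes compact. Let $\tau>0$. We enlarge the $k+2$ sets as follows.

A half-plane $X_j$ is first replaced by a disc which is spectral for $\ell_j(T)$ and lies within distance $\tau$ of $X_j$. This is possible because $\RE S\ge0$ implies $\|S-t\|\le(t^2+\|S\|^2)^{1/2}$ for all $t>0$.

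A compact convex set $X$ is replaced by $m_0$ shallow domains which contain it and whose intersection lies within distance $\tau$ of $X$. Here $m_0$ is an absolute constant. To do this, divide the unit circle into $m_0$ sufficiently short arcs. For each arc, intersect the supporting half-planes of $X$ whose inner normals lie in it. The result is the epigraph of a convex function of slope at most $10^{-3}$, and the $m_0$ epigraphs intersect in $X$. Mollify each function and lower it slightly.

The complement of a disc is replaced by an exterior domain with the same centre and a radius smaller by at most $\tau$.

For the resulting domains we have $\|\gamma_j(T)\|<1$. Since these inequalities are strict, they survive a small perturbation of the functionals, which we choose to make them pairwise independent. We obtain a regular configuration with at most $m_0(k+2)$ members, to which $T$ is subordinate.

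The constraints that come from the two added discs define a convex set containing $\sigma(T)$. For small perturbations this set misses a fixed large sphere, so $U$ stays in a fixed ball. By compactness, $U$ lies in any prescribed neighbourhood of $\Omega$ once $\tau$ and the perturbation are small enough. Therefore $\|F(T)\|\le K_{m_0(k+2)}\|F\|_\Omega$.
\end{proof}

\section{Contractive realization on intersections of cylinders}\label{s5}

Suppose first that every $X_j$ is a disc on the Riemann sphere, that is, a closed disc, a closed half-plane or the complement of an open disc. Let $\gamma_j=p_j^-/p_j^+$ be the composition of $\ell_j$ with a M\"obius map of that disc onto $\overline\D$. Here $p_j^\pm$ are affine functions without common zeros. Put
\[
\mathbf P_\pm(z)_m=p_1^\pm(z)I_m\oplus\dots\oplus p_k^\pm(z)I_m,\qquad
\Omega^\circ=\{z:|\gamma_j(z)|<1,\ j=1,\dots,k\}.
\]
The passage from Theorem~\ref{main} to a realization follows the one-variable argument of \cite{BPWW}.

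\begin{theorem}\label{realization}
Assume that $X_1,X_2$ are bounded discs, that $\ell_1,\ell_2$ are independent, and that $\Omega^\circ\ne\emptyset$. Let $F$ be an $n\times n$ rational function whose denominator has no zeros in $\Omega$, with $\|F\|_\Omega<1/\Psi(k)$. Then there are an integer $m$ and a contractive matrix $\left[\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right]$ of size $km+n$ such that
\[
F(z)=D+C\,\mathbf P_-(z)_m\big(\mathbf P_+(z)_m-A\,\mathbf P_-(z)_m\big)^{-1}B,\qquad z\in\Omega^\circ.
\]
\end{theorem}

\begin{proof}
Write $\mathcal R(E)$ for the algebra of rational functions whose denominators have no zeros in $E$. We claim that $G\mapsto G\circ\gamma$ maps $\mathcal R(\overline\D{}^k)$ onto $\mathcal R(\Omega)$.

The point $z$ is an affine function $z(\lambda)$ of the first two coordinates of $\lambda=\gamma(z)$, so the range contains all polynomials. The common zero set in $\overline\D{}^k$ of the polynomials
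\[
h_j(\lambda)=p_j^+(z(\lambda))\lambda_j-p_j^-(z(\lambda))
\]
is $\gamma(\Omega)$. If a polynomial $q$ has no zeros in $\Omega$, then $q(z(\lambda))$ and the $h_j$ therefore generate the unit ideal of the polydisc algebra. By approximation there are polynomials $a,a_j$ for which $r=a\,q(z(\lambda))+\sum a_jh_j$ has no zeros in $\overline\D{}^k$. Then $(a/r)\circ\gamma=1/q$, which proves the claim.

With the Agler norm, $\mathcal R(\overline\D{}^k)$ is an operator algebra \cite[Section~2]{BPWW}. The kernel of our map consists of the functions vanishing on $\gamma(\Omega)$, and so it is closed. By \cite{BRS}, $\mathcal R(\Omega)$ with the quotient norms has a unital completely isometric representation. Let $T$ be the image of $(z_1,z_2)$, so that the representation is $f\mapsto f(T)$. Each $\gamma_j(T)$ is a contraction, and hence $T\in\mathcal T_\Omega$. By Theorem~\ref{main}, the quotient norm of $F$ is $\|F(T)\|<1$.

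Thus $F=G\circ\gamma$ for a rational $G$ which is regular on $\overline\D{}^k$ and has Agler norm less than one. By \cite[Theorem~3.4]{GKVW}, every such $G$ has a finite dimensional contractive realization \eqref{real}. Pad the blocks with zeros to a common size $m$, and substitute $Z=\mathbf P_-(z)_m\mathbf P_+(z)_m^{-1}$.
\end{proof}

On open domains no rationality or boundary regularity is needed.

\begin{theorem}\label{extension}
Let $\ell_1,\dots,\ell_k$ span the dual of $\C^2$. Let each $D_j$ be a bounded convex domain, an open half-plane or an exterior domain. Let $\varphi_j$ be a Riemann map of $D_j$ onto $\D$ in the first two cases, and $R_j/(u-a_j)$ in the third. Put $\gamma_j=\varphi_j\circ\ell_j$ and $U=\bigcap\ell_j^{-1}(D_j)$.

Then every bounded holomorphic matrix function $F$ on $U$ equals $G\circ\gamma$, for a function $G$ on $\D^k$ of Agler norm at most $\Psi(k)\|F\|_U$. In particular, if $\|F\|_U\le1/\Psi(k)$, then $F$ has a contractive Hilbert space realization \eqref{real} with $\lambda=\gamma(z)$.
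\end{theorem}

\begin{proof}
The map $\gamma$ is injective. Take a finite set $Y\subset U$, and $r<1$ with $\gamma(Y)\subset r\D^k$. Apply Lemma~\ref{quotient} to $\gamma(Y)$ and the polynomials, normed by commuting $k$-tuples of operators of norm at most $r$. The pair $T=\sum_{y\in Y}yE_{\gamma(y)}$ satisfies $\|\gamma_j(T)\|\le r$. So $X_j=\{|\varphi_j|\le r\}$ is a spectral set for $\ell_j(T)$.

By Study's theorem, a conformal map of $\D$ onto a convex domain maps concentric discs onto convex sets. Hence the $X_j$ are of the kind allowed in Theorem~\ref{main}, and $\|F(T)\|\le\Psi(k)\|F\|_U$. There is therefore a polynomial $G$ with $G\circ\gamma=F$ on $Y$, whose Agler norm on $r\D^k$ is at most $\Psi(k)\|F\|_U+1-r$.

Let $Y$ increase to a dense subset of $U$ and let $r\to1$. A locally uniform limit of these polynomials is the required extension. The last assertion is Agler's theorem.
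\end{proof}

\section{Special cases}\label{s6}

\subsection{Polytopes}
A half-plane is a spectral set for an operator exactly when it contains its numerical range. Theorem~\ref{main} therefore gives the following inequality of Crouzeix type. Its constant does not deteriorate as the polytope becomes thin, as facets become parallel, or as faces approach complex lines.

\begin{corollary}
Let $\Omega\subset\C^2$ be an intersection of $k$ closed real half-spaces. Let $T$ be a commuting pair such that $(\langle T_1x,x\rangle,\langle T_2x,x\rangle)\in\Omega$ for all unit vectors $x$. Then $\|F(T)\|\le\Psi(k)\|F\|_\Omega$ for all matrix polynomials $F$.
\end{corollary}

\subsection{The size of the constant and the role of linearity}
The constant has to grow with $k$. The following example is the tensor square of an elementary one-variable example; for lower bounds in one variable see \cite{Ts}.

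\begin{example}
Let $a_1,\dots,a_n$ be the $n$-th roots of unity, let $0<R<1$, and let $N$ be the $2\times2$ nilpotent Jordan block. The matrix $S=(1-R)R^{-1}N$ satisfies $\|R(S-a_j)^{-1}\|\le1$ for all $j$. As $R\to0$, the function $f(u)=\sum_ja_j^2R/(u-a_j)$ is bounded by $1+O(R)$ outside the discs $|u-a_j|<R$. On the other hand $\|f(S)\|\ge n(1-R)$. Taking $T=(S\otimes I,I\otimes S)$ and $F=f(z_1)f(z_2)$, we get $\Psi(2n)\ge n^2$.
\end{example}

The linear functionals cannot be replaced by quadratic polynomials, even if the constant is allowed to depend on the set.

\begin{example}
Let $\Omega=\{|z_1|\le2,\ |z_2|\le1,\ |z_1^2-1|\le1\}$. The pair $T=(2N,0)$ satisfies the three corresponding operator inequalities. On $\Omega$ we have $|1-z_1^2/2|\le1$, with equality only where $z_1=0$. So the polynomials $F_n=z_1(1-z_1^2/2)^n$ tend to zero uniformly on $\Omega$, while $F_n(T)=2N$.
\end{example}

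\begin{remark}
We do not know the true growth of the best constant between $\lfloor k/2\rfloor^2$ and $(2k)^{Ck}$. Nor do we know whether Theorem~\ref{main} holds for arbitrary simply connected spectral sets. Convexity enters Lemma~\ref{sum} through the finite total curvature of the boundary.
\end{remark}

\end{document}
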